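\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\theenumi}{{\upshape(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
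\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\tV}{\widetilde{V}}

\begin{document}

\title[Tannaka duality over noetherian sources]{Tannaka duality over noetherian sources and a stack that is not affine-pointed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14A20; Secondary 14D23, 14B20, 18M05}
\keywords{Tannaka duality, algebraic stacks, affine stabilizers, formal modifications}

\begin{abstract}
We prove Tannaka duality for morphisms from an arbitrary locally noetherian stack to a quasi-separated stack with affine stabilizers that is quasi-compact or locally noetherian. No finiteness condition is imposed on the tensor functors. We show that the result does not extend to non-invertible natural transformations, by constructing a stack of finite type over $\mathbb{C}$ with affine stabilizers and a point whose inclusion is not affine. This answers a question of Hall and Rydh.
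\end{abstract}

\maketitle

\section{Introduction}
Tannaka duality for algebraic stacks, as formulated by Lurie \cite{Lu}, asks whether a morphism $f\colon T\to X$ is the same thing as a tensor functor between categories of sheaves. More precisely, $f\mapsto f^*$ defines a functor
\[
\omega_X(T)\colon \Hom(T,X)\to \Hom_{c\otimes}\bigl(\QCoh(X),\QCoh(T)\bigr)
\]
to the category of cocontinuous tensor functors and monoidal natural transformations. We write $\Hom_{r\otimes}$ for the category of right exact tensor functors, and we add a subscript $\simeq$ when only invertible transformations are allowed.

Hall and Rydh \cite[Thm.~1.1]{HR} proved that $\Hom(T,X)$ is equivalent to $\Hom_{r\otimes,\simeq}(\Coh(X),\Coh(T))$ if $X$ is noetherian with affine stabilizers and $T$ is locally excellent.\footnote{Numbered references to \cite{HR} follow the version dated June 29, 2016.} Three finiteness conditions enter here: $T$ is locally excellent, $X$ is quasi-compact, and the functors preserve coherence. Our first result removes all three.

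\begin{theorem}\label{T:main}
Let $X$ be a quasi-separated algebraic stack with affine stabilizers and let $T$ be a locally noetherian algebraic stack.
\begin{enumerate}
\item\label{TI:qcoh} If $X$ is quasi-compact or locally noetherian, then
\[
\Hom(T,X)\to \Hom_{c\otimes,\simeq}\bigl(\QCoh(X),\QCoh(T)\bigr)
\]
is an equivalence.
\item\label{TI:coh} If $X$ is locally noetherian and is a countable union of quasi-compact open substacks, then
\[
\Hom(T,X)\to \Hom_{r\otimes,\simeq}\bigl(\Coh(X),\Coh(T)\bigr)
\]
is an equivalence.
\end{enumerate}
\end{theorem}

The diagonal of $X$ need not be separated. The hypothesis on the stabilizers cannot be dropped \cite[Thm.~10.1]{HR}.

One would like to delete the subscript $\simeq$, and to allow every $T$. A stack $X$ is called \emph{affine-pointed} if all morphisms from spectra of fields to $X$ are affine, and the subscript can be deleted exactly for such $X$ (Corollary~\ref{C:lax}). Hall and Rydh asked whether affine stabilizers imply this property, already for stacks of finite type over a field with separated diagonal \cite[Question~1.8]{HR}. Our second result says that they do not. The same example defeats both of the desired extensions.

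\begin{theorem}\label{T:counter}
There are an algebraic stack $X$ of finite type over $\CC$, with quasi-compact separated diagonal and affine stabilizers, and an open immersion $x\colon \Spec\CC\to X$ that is not affine. Moreover:
\begin{enumerate}
\item\label{TI:lax} there are a point $z\in X(\CC)$ and a natural transformation of tensor functors $z^*\Rightarrow x^*$ that is not invertible on $\Coh(X)$;
\item\label{TI:val} if $B\supseteq\CC$ is a valuation ring whose maximal ideal is non-zero and idempotent, then there is a cocontinuous tensor functor $\QCoh(X)\to\Mod(B)$ that does not preserve sheaves of finite type, and so is not a pullback.
\end{enumerate}
\end{theorem}

For non-noetherian $T$, it does not help to restrict attention to functors that preserve finiteness conditions. Even for a Deligne--Mumford stack, a pullback functor can have too many automorphisms (Theorem~\ref{T:DM}).

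\subsection*{On the proofs}
For quasi-compact $X$, the full faithfulness in Theorem~\ref{T:main} is due to Hall and Rydh. They prove essential surjectivity by induction on a stratification of $X$, using formal gluings \cite{MB,HRmv} that rest on N\'eron--Popescu desingularization. We use noetherian induction on $T$ instead. This lets us glue over a principal open subset on which the morphism to $X$ is quasi-affine, and there Elkik's approximation theorem suffices (Section~\ref{S:gluing}). Coherence is preserved because of Cramer's rule (Section~\ref{S:ft}). Quasi-compactness is removed by tensor localization (Section~\ref{S:loc}).

The stack in Theorem~\ref{T:counter} is a union of $\Spec\CC$ and a closed substack $[Z/G]$, where $G=\GL_2\ltimes\mathbb{G}_a^2$. We begin with a surface singularity whose punctured neighborhood has a flat affine structure. The Lie algebra of $G$ acts simply transitively on the frame bundle of this neighborhood. The algebraic frame bundle $V$ of the punctured surface is not affine. An ampleness property gives an affine variety $U\supset V$ such that the infinitesimal action integrates along $Z=U\smallsetminus V$ (Section~\ref{S:action}). Artin's theorem on dilatations then allows us to collapse $V$ to a point (Section~\ref{S:collapse}).

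\subsection*{Open questions}
We have not decided whether a smooth stack can have the properties in Theorem~\ref{T:counter}. Nor do we treat targets that are neither quasi-compact nor locally noetherian.

\subsection*{Relation to other work}
The functor $\omega_X(T)$ is known to be an equivalence for all $T$ when $X$ is a quasi-compact and quasi-separated scheme (Brandenburg--Chirvasitu \cite{BC}), and when $X$ is quasi-compact with affine diagonal (Stefanich \cite[Thm.~1.0.3]{St}, after Sch\"appi \cite{Sc} in the presence of the resolution property). For quasi-compact $X$ with quasi-affine or unramified diagonal, and functors that preserve sheaves of finite type, excellence was already unnecessary in \cite[Thm.~8.4]{HR}. The spectral and derived theorems of \cite{Bh,BHL,St,MS} concern stacks with quasi-affine diagonal.

The arguments below borrow several ideas. Section~\ref{S:loc} adapts \cite[\S3.3]{BC} and \cite[\S5]{HR}. The use of density and openness in Section~\ref{S:gluing} is familiar from the theory of torsors \cite{GR,BCe}. The groupoid in Section~\ref{S:collapse} is an algebraic analogue of those attached by Debord \cite{De} to singular foliations. Lemma~\ref{L:surface} uses Eichler integrals, together with Gieseker's observation that non-split extensions can be ample \cite{Gi}. Finally, the search for a non-affine variety with a suitable frame of vector fields was suggested by the Lipman--Zariski problem. A counterexample to that conjecture was announced in \cite{OAI}; we do not use it.

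\section{Tensor functors}
We use the conventions of \cite{SP} for algebraic stacks. A tensor functor is an additive symmetric monoidal functor. It is \emph{algebraic} if it is isomorphic to the pullback along a morphism.

Let $F$ be a right exact tensor functor from sheaves on $X$ to modules over a ring $B$. For a $B$-algebra $B'$, put $F_{B'}=B'\otimes_BF$. For an ideal $I\subseteq\sO_X$, let $I_B$ be the image of $F(I)\to B$. Then $F(\sO_X/I)=B/I_B$ and $(IJ)_B=I_BJ_B$. If $F$ is cocontinuous, then $I\mapsto I_B$ commutes with arbitrary sums.

We collect the known results that we need.

\begin{theorem}[Hall--Rydh]\label{T:HR}
Let $X$ be a quasi-compact and quasi-separated algebraic stack with affine stabilizers.
\begin{enumerate}
\item\label{HR:ff} If $T$ is locally noetherian, then the functor in Theorem~\ref{T:main}\ref{TI:qcoh} is fully faithful. If moreover $X$ is affine-pointed, then $\omega_X(T)$ is fully faithful. If $X$ is not affine-pointed, then $\omega_X(\Spec K)$ is not full for some field $K$.
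\item\label{HR:strata} There are ideals of finite type $\sO_X=I_0\supseteq\dots\supseteq I_r$, with $I_r$ nilpotent, such that for all $k,n\geq1$ the stack $Y=V(I_k^n)\smallsetminus V(I_{k-1})$ has affine diagonal and $\omega_Y(T)$ is an equivalence for every $T$.
\item\label{HR:loc} Let $F\colon\QCoh(X)\to\Mod(B)$ be a cocontinuous tensor functor and let $I$ be a quasi-coherent ideal. If $I_B=0$, then $F$ factors through $\QCoh(V(I))$. If $I$ is of finite type and $I_B=B$, then $F$ factors through $\QCoh(X\smallsetminus V(I))$.
\item\label{HR:ft} Every quasi-coherent sheaf on $X$ is the directed union of its quasi-coherent subsheaves of finite type.
\end{enumerate}
\end{theorem}
\begin{proof}
The first three parts are, in order, \cite[Thms.~8.4 and 10.2]{HR}, \cite[Prop.~8.2, Lem.~6.1 and its proof]{HR} and \cite[Prop.~3.5, Thm.~5.1]{HR}. The last is the main result of \cite{Ry}.
\end{proof}

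\begin{lemma}\label{L:generic}
Let $X$ be as in Theorem~\ref{T:HR}, let $B\neq0$ be a noetherian ring and let $F\colon\QCoh(X)\to\Mod(B)$ be a cocontinuous tensor functor. There are a non-nilpotent $x\in B$ and a quasi-affine morphism $f\colon\Spec B_x\to X$ with $F_{B_x}\simeq f^*$.
\end{lemma}
\begin{proof}
Let $k$ be minimal such that $(I_k)_B$ is nilpotent, say $(I_k^n)_B=0$. Then $k\geq1$, and $(I_{k-1})_B$ contains a non-nilpotent element $x$. By Theorem~\ref{T:HR}\ref{HR:strata} and~\ref{HR:loc}, $F_{B_x}$ comes from a morphism $\Spec B_x\to Y=V(I_k^n)\smallsetminus V(I_{k-1})$. This morphism is affine because $Y$ has affine diagonal, and $Y\to X$ is a quasi-compact immersion.
\end{proof}

\section{Sheaves of finite type}\label{S:ft}
In this section we show that, over a noetherian ring, the finiteness condition discussed in \cite[Rem.~7.4]{HR} is automatic.

\begin{proposition}\label{P:ft}
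Let $X$ be as in Theorem~\ref{T:HR}, let $B$ be a noetherian ring and let $F\colon\QCoh(X)\to\Mod(B)$ be a cocontinuous tensor functor. If $M$ is of finite type, then $N=F(M)$ is finitely generated.
\end{proposition}
\begin{proof}
By noetherian induction, we may assume that $B\neq 0$ and that $N/bN$ is finitely generated for all $b\neq0$. It suffices to find $b\neq0$ such that $bN$ lies in a finitely generated submodule. If $bb'=0$ with $b,b'\neq0$, then $bN$ is a quotient of $N/b'N$ and we are done. So let $B$ be a domain, with fraction field $K$.

By Lemma~\ref{L:generic}, $F_K\simeq\eta^*$ for some $\eta\colon\Spec K\to X$. Thus $I_B=0$ if and only if $\eta$ factors through $V(I)$. By Theorem~\ref{T:HR}\ref{HR:loc}, we may replace $X$ by the schematic image of $\eta$, so that $\sO_X\subseteq\eta_*K$.

Let $r=\dim_K\eta^*M$, and let $U$ be the open neighborhood of $\eta$ where the fibers of $M$ have dimension at most $r$. Then $M|_U$ is locally free of rank $r$. Indeed, let $W\to U$ be smooth with $W$ affine and let $\sO_W^r\to M|_W$ be surjective. This map becomes an isomorphism on $W\times_X\Spec K$. Since $\sO(W)\to\sO(W\times_X\Spec K)$ is injective by flat base change, its kernel is zero.

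Consider the endomorphism $a=\sum_\sigma\operatorname{sgn}(\sigma)\sigma$ of $M^{\otimes(r+1)}$, where $\sigma$ runs through the permutations of the factors. Its image is of finite type and vanishes on $U$. The annihilator $I$ of this image is therefore quasi-coherent and $I_B\neq0$. Choose $0\neq b\in I_B$. As $F$ is symmetric monoidal, $ba=0$ on $N^{\otimes(r+1)}$.

Next, put $H=\eta_*((\eta^*M)^\vee)$, which has a pairing $H\otimes M\to\eta_*K$. Let $M'\subseteq H$ consist of the sections that pair $M$ into $\sO_X$. Locally, $M'$ is the intersection of the kernels of finitely many maps $H\to\eta_*K/\sO_X$, one for each generator of $M$. Hence $M'$ is quasi-coherent. Over $U$ we have $H=M^\vee\otimes\eta_*K$ and $M'=M^\vee$. So the pairing $F(M')\otimes N\to B$ becomes perfect over $K$. We can therefore choose $n_1,\dots,n_r\in N$ and linear forms $\lambda_1,\dots,\lambda_r\colon N\to B$ with $d=\det(\lambda_i(n_j))\neq0$.

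For $n\in N$, apply $\mathrm{id}\otimes\lambda_1\otimes\dots\otimes\lambda_r$ to the equation $ba(n\otimes n_1\otimes\dots\otimes n_r)=0$. The terms with $n$ in the first position add up to $bdn$, and the others are multiples of the $n_j$. Thus $bdN\subseteq\sum_jBn_j$.
\end{proof}

\section{Formal gluings}\label{S:gluing}
Let $B$ be a noetherian ring, let $x\in B$ and let $\hB$ be the $x$-adic completion. Write $\hB_x=\hB[1/x]$. An \emph{\'etale neighborhood} is an \'etale $B$-algebra $B'$ with $B/xB\cong B'/xB'$. Its completion is again $\hB$, and
\begin{equation}\label{E:glue}
B'=\hB\times_{\hB_x}B'_x,\qquad \Mod(B')\simeq\Mod(\hB)\times_{\Mod(\hB_x)}\Mod(B'_x)
\end{equation}
by \cite[Tag~05ES]{SP}. The images of the ideals $x^n\hB$ define a topology on $\hB_x$, and hence on the $\hB_x$-points of any affine scheme of finite type. We use two facts about this topology.
\begin{itemize}
\item[(a)] If $P$ is a smooth affine $B_x$-scheme, then the points that come from $P(B'_x)$ for some \'etale neighborhood $B'$ are dense in $P(\hB_x)$.
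\item[(b)] An \'etale morphism of affine $\hB_x$-schemes of finite type is open on $\hB_x$-points.
\end{itemize}
The first is Elkik's approximation theorem \cite[Thm.~2~bis]{El}, \cite[Prop.~5.4.21]{GR}. The second is the implicit function theorem \cite[Prop.~5.4.29]{GR}. In \cite{GR} the element $x$ is a non-zero-divisor, but dividing $B$ by its $x$-power torsion changes neither statement.

\begin{proposition}\label{P:glue}
Let $p\colon W\to X$ be a smooth morphism from an affine scheme to an algebraic stack. Suppose we are given a morphism $\hat w\colon\Spec\hB\to W$, a quasi-affine morphism $f\colon\Spec B_x\to X$, and an isomorphism $\sigma\colon p\hat w\simeq f$ over $\hB_x$. Put $Q=W\times_{X,p\hat w}\Spec\hB$, and assume that its tautological section lifts to a section $e$ of an affine scheme $Q'$ \'etale over $Q$.

Then there are an \'etale neighborhood $B'$, a morphism $w\colon\Spec B'\to W$, and isomorphisms $pw\simeq p\hat w$ over $\hB$ and $pw\simeq f$ over $B'_x$ that are compatible with $\sigma$.
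\end{proposition}
\begin{proof}
The scheme $P=W\times_X\Spec B_x$ is quasi-affine and smooth over $B_x$, and $\sigma$ identifies $P$ with $Q$ over $\hB_x$. We apply Jouanolou's device. Choose $c_1,\dots,c_m\in\sO(P)$ such that the open subsets $P_{c_i}$ are affine and cover $P$. Let $P'\subseteq\mathbb{A}^m_P$ be defined by $\sum c_iz_i=1$. The $c_i$ generate the unit ideal of $\sO(P')$ and each $P'_{c_i}$ is affine, so $P'$ is affine. The morphism $P'\to P$ is smooth and affine, and every morphism from an affine scheme to $P$ lifts to $P'$.

Embed $Q'$ as a closed subscheme of an affine space over $\hB$, and choose $n$ such that $x^n\hB$ has no $x$-torsion. Let $\Theta\subseteq Q'(\hB_x)$ be the open set of points whose coordinates differ from those of $e$ by elements of $x^n\hB$. Every point of $\Theta$ comes from $Q'(\hB)$. Indeed, at such coordinates the equations of $Q'$ take values in $x^n\hB$ that vanish after inverting $x$.

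Over $\hB_x$, form $D=Q'\times_PP'$. This scheme is affine, and it is \'etale over $P'\otimes_{B_x}\hB_x$. The preimage of $\Theta$ in $D(\hB_x)$ is open and non-empty. By (b), so is its image in $P'(\hB_x)$. By (a), this image contains a point coming from $P'(B'_x)$ for some \'etale neighborhood $B'$.

We have found points of $Q(\hB)$ and $P(B'_x)$ that agree over $\hB_x$. Since $W$ is affine, their components in $W$ glue to a morphism $w$ by \eqref{E:glue}. Their remaining components are the required isomorphisms.
\end{proof}

\section{Tensor localizations}\label{S:loc}
In this section $X$ is a locally noetherian and quasi-separated algebraic stack. We show that tensor functors on $X$ come from quasi-compact open substacks.

Let $j\colon U\to X$ be such a substack and let $M\in\QCoh(X)$. Every coherent subsheaf of $M|_U$ extends to a coherent subsheaf of $M$. This follows from the noetherian case \cite[Cor.~15.5]{LMB}, \cite{Ry} by Zorn's lemma, adding one quasi-compact open substack at a time. Hence $M$ is the directed union of its coherent subsheaves. It also follows that $j^*$ presents $\Coh(U)$ as a Serre quotient of $\Coh(X)$, just as it presents $\QCoh(U)$ as a Serre quotient of $\QCoh(X)$.

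Consequently, composition with $j^*$ is fully faithful on right exact tensor functors out of $\Coh(U)$, and on cocontinuous tensor functors out of $\QCoh(U)$. In both cases, its image consists of the functors that invert all morphisms that are isomorphisms over $U$.

\begin{proposition}\label{P:loc}
Let $B$ be a noetherian ring. Assume that either
\begin{itemize}
\item[(a)] $F\colon\QCoh(X)\to\Mod(B)$ is a cocontinuous tensor functor; or
\item[(b)] $F\colon\Coh(X)\to\Coh(B)$ is a right exact tensor functor and $X$ is a countable union of quasi-compact open substacks.
\end{itemize}
Then $F$ factors through the restriction to a quasi-compact open substack $U$.
\end{proposition}
\begin{proof}
We first find $U$ such that
\begin{equation}\label{E:unit}
I_B=B\quad\text{for every coherent ideal $I$ with } V(I)\cap U=\emptyset.
\end{equation}
In case (a), the ideals of the reduced complements of the quasi-compact open substacks form a directed system with sum $\sO_X$. So one of them, say the ideal $J$ of $X\smallsetminus U$, has $J_B=B$. Given $I$ as in \eqref{E:unit}, put $J_n=J\cap(I:J^n)$. Locally on $X$ a power of $J$ lies in $I$, so $J$ is the increasing union of the $J_n$. Thus $(J_n)_B=B$ for some $n$. Since $J_n^{n+1}\subseteq I$, we get $I_B=B$.

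In case (b), let $U_1\subseteq U_2\subseteq\cdots$ be quasi-compact open substacks that exhaust $X$. Suppose that \eqref{E:unit} fails for each $U_n$, as witnessed by an ideal $I_n$. The sum $M=\bigoplus_n\sO_X/I_n$ is locally finite, so $M$ is coherent. The direct summands $\bigoplus_{n\leq m}F(\sO_X/I_n)$ then form a strictly increasing chain in the noetherian module $F(M)$, which is impossible.

For $I$ as in \eqref{E:unit}, the surjection $\varphi\colon F(I)\to B$ is bijective. Indeed, the two multiplications $I\otimes I\to I$ agree, so $\varphi(a')a=\varphi(a)a'$ for all $a,a'$, and we may take $\varphi(a')=1$. Hence $F$ inverts $I\otimes M\to M$ for all $M$. Taking $I=\Ann(M)$ shows that $F$ kills every coherent $M$ that vanishes on $U$. In case (a), the same follows for quasi-coherent $M$.

By right exactness, it remains to show that $F$ inverts an inclusion $M\subseteq M'$ that is an equality over $U$. Passing to a directed union in case (a), we may assume that $M'/M$ is coherent. With $I=\Ann(M'/M)$ we have morphisms
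\[
I\otimes M\to I\otimes M'\to M\to M'.
\]
The functor $F$ inverts both composites of two consecutive arrows. It therefore inverts all three arrows.
\end{proof}

\section{Tannaka duality}
\begin{proof}[Proof of Theorem~\ref{T:main}]
All the groupoids involved satisfy smooth descent in $T$, so we may take $T=\Spec B$ with $B$ noetherian. By Section~\ref{S:loc}, when $X$ is locally noetherian each of these groupoids is the filtered union of those attached to the quasi-compact open substacks of $X$. So we may assume that $X$ is quasi-compact. If $X$ is noetherian, then $\QCoh(X)=\operatorname{Ind}\Coh(X)$, and \ref{TI:coh} follows from~\ref{TI:qcoh}. By Theorem~\ref{T:HR}\ref{HR:ff}, it remains to prove that a cocontinuous tensor functor $F\colon\QCoh(X)\to\Mod(B)$ is algebraic, and this may be checked on an \'etale cover of $T$.

By noetherian induction, we may assume that $B\neq0$ and that $F_{B/J}$ is algebraic for every ideal $J\neq0$. Take $x$ and $f\colon\Spec B_x\to X$ from Lemma~\ref{L:generic}. Since $x^n\neq0$, there are morphisms $f_n\colon\Spec B/x^nB\to X$ and isomorphisms $F_{B/x^nB}\simeq f_n^*$. By full faithfulness, these form a compatible system. These data, which are all that we use from now on, persist under \'etale base change.

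Choose a smooth surjection $p\colon W\to X$ and an \'etale surjection $R'\to R=W\times_XW$, with $W$ and $R'$ affine. Choose an \'etale surjection $W'\to W$, with $W'$ affine, over which the diagonal $W\to R$ lifts to $R'$. The morphism $f_1$ lifts to $W'$ over an \'etale cover of $\Spec B/xB$. That cover extends to an \'etale $B$-algebra \cite[Tag~04D1]{SP}, which together with $B_x$ covers $T$. So we may assume that $f_1$ lifts to $W'$. By smoothness, all the $f_n$ then lift compatibly. We obtain a morphism $\hat w\colon\Spec\hB\to W'\to W$ such that $p\hat w$ restricts to the $f_n$.

If $M$ is of finite type, then $F_{\hB}(M)$ and $(p\hat w)^*M$ are finite $\hB$-modules by Proposition~\ref{P:ft}, so they are $x$-adically complete. The isomorphisms modulo $x^n$ thus give an isomorphism of tensor functors $F_{\hB}\simeq(p\hat w)^*$ on sheaves of finite type. It extends to $\QCoh(X)$ by Theorem~\ref{T:HR}\ref{HR:ft}.

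Over the noetherian ring $\hB_x$, the resulting isomorphism $(p\hat w)^*\simeq f^*$ comes from a unique $\sigma\colon p\hat w\simeq f$. Apply Proposition~\ref{P:glue} with $Q'=R'\times_W\Spec\hB$. We get $w\colon\Spec B'\to W$ and isomorphisms $F\simeq(pw)^*$ over $\hB$ and over $B'_x$ that agree over $\hB_x$. By \eqref{E:glue}, $F_{B'}\simeq(pw)^*$. Since $\Spec B'$ and $\Spec B_x$ form an \'etale cover of $T$, the functor $F$ is algebraic.
\end{proof}

\begin{corollary}\label{C:lax}
Let $X$ be as in Theorem~\ref{T:main}\ref{TI:qcoh}. Then $\omega_X(T)$ is an equivalence for all locally noetherian $T$ if and only if $X$ is affine-pointed.
\end{corollary}
\begin{proof}
Each condition holds for $X$ if and only if it holds for all its quasi-compact open substacks; for the first condition, use Section~\ref{S:loc}. Now combine Theorems~\ref{T:main} and~\ref{T:HR}\ref{HR:ff}.
\end{proof}

\section{Stacks from formal actions}\label{S:collapse}
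In this section and the next we work over $\CC$. Let $G$ be an affine algebraic group with Lie algebra $\fg$. Let $U=\Spec A$ be of finite type, let $Z\subseteq U$ be defined by an ideal $I$, and put $V=U\smallsetminus Z$. A \emph{formal action} of $G$ on $(U,Z)$ is a compatible system of actions on the schemes $\Spec A/I^n$. It makes $\fg$ act by derivations on the $I$-adic completion $\hA$.

An \emph{arc} is a $\CC$-morphism $u\colon\Spec\CC[[s]]\to U$ that sends the closed point into $Z$ and the generic point into $V$. The group $G(\CC[[s]])$ acts on the set of arcs. We say that the formal action is \emph{free on arcs} if every arc $u$ has trivial stabilizer and the induced linear map
\[
\fg\otimes\CC((s))\to\Der_\CC\bigl(A,\CC((s))\bigr)
\]
is injective.

\begin{proposition}\label{P:collapse}
Suppose that $G$ acts formally on $(U,Z)$, freely on arcs, and that $V$ is non-empty and smooth of pure dimension $\dim G$. Then there is a smooth surjection $U\to X$ onto an algebraic stack of finite type with quasi-compact separated diagonal, such that $V$ is the preimage of an open substack $\Spec\CC\subseteq X$ with closed complement $[Z/G]$. In particular, $X$ has affine stabilizers.
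\end{proposition}

We use Artin's theorem on dilatations \cite[Thm.~3.2]{Ar70} in the form of \cite[Tag~0ARB]{SP}. Let $Y$ be a locally noetherian algebraic space and let $Y_0\subseteq|Y|$ be closed. The theorem says that completion along $Y_0$ is an equivalence between
\begin{itemize}
\item morphisms $Y'\to Y$ of algebraic spaces that are locally of finite type and are isomorphisms over $Y\smallsetminus Y_0$, and
\item rig-\'etale morphisms from locally noetherian formal algebraic spaces to $Y_{/Y_0}$.
\end{itemize}
Here \emph{rig-\'etale} means adic and locally of finite type, with the cohomology of the completed naive cotangent complex locally killed by an ideal of definition.

\begin{proof}
\emph{Step 1: the infinitesimal action.} We claim that the map
\[
a\colon\Omega_{A}\otimes_A\hA\to\fg^\vee\otimes\hA
\]
given by the action of $\fg$ is an isomorphism outside $V(I)$. There, both sides are locally free of rank $\dim G$, so we need only prove surjectivity. Suppose that it fails at a prime $\mathfrak q$ not containing $I$. Any maximal ideal above $\mathfrak q$ contains $I$, so it has residue field $\CC$. Complete $\hA/\mathfrak q$ at such an ideal, choose a one-dimensional integral quotient in which $I$ is non-zero, and normalize. This gives an arc along which $a$ is not generically surjective, contrary to freeness.

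\emph{Step 2: algebraization.} Let $C$ be the $I$-adic completion of $\sO(G)\otimes A$. The projection and the action $\mu$ define a morphism from $\Spf C$ to the completion of $U\times U$ along $Z\times U$. It is adic and of finite type. The graph of $\mu$ presents $C$ as a quotient of the completion of the smooth $(A\otimes A)$-algebra $\sO(G)\otimes A\otimes A$, with conormal module $\mu^*\Omega_A$. So the completed naive cotangent complex is
\[
\mu^*\Omega_A\to\Omega_G\otimes_{\sO(G)}C=\fg^\vee\otimes C,
\]
where $\Omega_G$ is trivialized by right invariant forms. Up to sign, the differential is $\mu^*a$. Since $\mu^*(I)C=IC$, Step~1 shows that it is an isomorphism outside $V(IC)$. Our morphism is therefore rig-\'etale. It is the completion of a morphism $(p_1,p_2)\colon R_1\to U\times U$, locally of finite type, that is an isomorphism over $V\times U$.

Let $R\subseteq R_1$ be the open subspace where the two ideals generated by $I$ through $p_1$ and $p_2$ coincide. They coincide in $C$, so $R$ contains $p_1^{-1}(Z)$. Thus $R$ is the union of the open subspace $V\times V$ and its closed complement $G\times Z$. In particular, $R$ is of finite type. Its diagonal is quasi-compact, because these two strata are separated.

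\emph{Step 3: the groupoid.} Let $Y$ be a locally noetherian algebraic space over $U\times U$. Apply the full faithfulness in Artin's theorem to $Y$ and $R_1\times_{U\times U}Y$. It shows that the $Y$-points of $R$ are the triples $(u,u',g)$ such that
\begin{itemize}
\item $u,u'\colon Y\to U$ satisfy $u^{-1}(Z)=u'^{-1}(Z)$, and
\item $g$ is a morphism to $G$ from the completion of $Y$ along $u^{-1}(Z)$, with $g\cdot u=u'$ on this completion.
\end{itemize}
The rule $(u',u'',g')(u,u',g)=(u,u'',g'g)$ makes $R\rightrightarrows U$ a groupoid. Over $V$, the morphism $p_1$ is the projection $V\times V\to V$. Over $\Spec A/I^n$, it is the projection from $G\times\Spec A/I^n$. By the local criterion for flatness, $p_1$ is smooth, and hence so is $p_2$. Put $X=[U/R]$. Its two strata are $[V/(V\times V)]=\Spec\CC$ and $[Z/G]$.

\emph{Step 4: separatedness.} It suffices to show that $R$ is separated. As $R$ is quasi-separated and of finite type over $\CC$, the valuative criterion may be tested on $\CC[[s]]$. Two $\CC[[s]]$-points that agree generically have the form $(u,u',g_1)$ and $(u,u',g_2)$. If $u$ factors through $V$ or $Z$, then they lie in one separated stratum and are equal. Otherwise $u$ is an arc, and $g_1=g_2$ by freeness.
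\end{proof}

\section{A formal action of the affine group}\label{S:action}
This section is devoted to the following theorem.

\begin{theorem}\label{T:action}
There is a formal action of $G=\GL_2\ltimes\mathbb{G}_a^2$ on a pair $(U,Z)$, free on arcs, such that $V=U\smallsetminus Z$ is smooth of pure dimension $6$ and is not affine.
\end{theorem}

We begin with a curve in a surface that looks locally like the line at infinity of the affine plane.

\begin{lemma}\label{L:surface}
There are a normal affine surface $Y$, with a unique singular point $o$, and a projective resolution $S\to Y$, which is an isomorphism away from $o$ and whose exceptional set is a smooth connected curve $E$, such that:
\begin{enumerate}
\item\label{S:ample} $E^2<0$ and the vector bundle $\Omega_S(E)|_E$ is ample;
\item\label{S:charts} $E$ is covered by analytic charts of $S$ with coordinates $(t,y)$, in which $E=\{t=0\}$, such that on overlaps the pairs $(v_1,v_2)=(y/t,1/t)$ differ by affine transformations.
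\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma\subset\mathrm{SL}_2(\mathbb{R})$ be a torsion-free cocompact lattice and let $\HH$ be the upper half-plane. Then $E=\Gamma\backslash\HH$ has genus $g\geq2$. A cocycle $\tau\in Z^1(\Gamma,\CC^2)$ defines an affine action $v\mapsto\gamma v+\tau(\gamma)$ on $\CC^2$, which extends to $\PP^2$. In the coordinates $t=1/v_2$ and $y=v_1/v_2$, the line at infinity is $t=0$. We regard $\HH$ as the invariant subset $\operatorname{Im}y>0$ of this line.

The threefold $\Gamma\backslash(\HH\times\PP^2)$ is foliated by the images of the sets $\HH\times\{\mathrm{pt}\}$. The diagonal embeds $E$ in it, nowhere tangent to the leaves. Choose a $C^\infty$ submanifold $S'$ of real dimension $4$ that contains $E$ and is transverse to the leaves. The local projections $S'\to\PP^2$ are local diffeomorphisms that differ by elements of $\Gamma$. After shrinking $S'$ around $E$, they make it a complex surface with charts as in~\ref{S:charts}. The invariant form $dv_1\wedge dv_2=t^{-3}dt\wedge dy$ shows that $K_{S'}=-3E$. By adjunction, $E^2=1-g<0$. Twisting the conormal sequence gives
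\begin{equation}\label{E:ext}
0\to\sO_E\to\Omega_{S'}(E)|_E\to L\to0,\qquad \deg L=g-1>0.
\end{equation}

We claim that \eqref{E:ext} does not split for general $\tau$. A splitting gives an equivariant holomorphic field of directions along $\HH\subset\PP^2$, transverse to the line at infinity. The direction at $y\in\HH$ spans a line $v_1-yv_2=\varphi(y)$, where $\varphi$ is holomorphic on $\HH$. Write $e_y=(y,1)\in\CC^2$ and $\gamma e_y=j(\gamma,y)e_{\gamma y}$. The line is $\det(v,e_y)=\varphi(y)$, so equivariance reads
\begin{equation}\label{E:eichler}
j(\gamma,y)\varphi(\gamma y)-\varphi(y)=\det\bigl(\gamma^{-1}\tau(\gamma),e_y\bigr).
\end{equation}
This equation is linear in $(\varphi,\tau)$, and it shows that $\varphi$ determines $\tau$. Its right side has degree at most $1$ in $y$. Differentiating twice gives $\varphi''(\gamma y)=j(\gamma,y)^3\varphi''(y)$. So $\varphi''$ is a section of a line bundle of degree $3g-3$ on $E$, and these sections form a space of dimension $2g-2$. The solutions of \eqref{E:eichler} therefore form a space of dimension at most $2g$. On the other hand, $\Gamma$ has $2g$ generators and one relation, so $\dim Z^1(\Gamma,\CC^2)\geq4g-2>2g$. This proves the claim. Fix such a $\tau$.

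Let $L'$ be a quotient line bundle of the middle term of \eqref{E:ext}. If $\sO_E\to L'$ is zero, then $L'\cong L$. Otherwise $\deg L'\geq0$, and equality would split \eqref{E:ext}. So all non-zero quotient bundles have positive degree, which implies ampleness in characteristic zero \cite[Thm.~2.4]{Ha}.

Since $E^2<0$, the curve $E$ contracts to a normal surface singularity \cite{Gr}, whose minimal resolution is $S'$. Every isolated analytic singularity is the germ of an algebraic variety \cite[Thm.~3.8]{Ar69}, \cite[Cor.~1.6]{Ar68}. Let $(Y,o)$ be a sufficiently small affine representative and let $S$ be its minimal resolution. Near the exceptional curve, $S$ is biholomorphic to $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:action}]
Let $q\colon V\to S\smallsetminus E=Y\smallsetminus\{o\}$ be the $\GL_2$-torsor of tangent frames $(e_1,e_2)$. It is smooth of dimension $6$. As $\GL_2$ is linearly reductive, the structure sheaf is a direct summand of $q_*\sO_V$. So $H^1(V,\sO_V)$ contains $H^1(Y\smallsetminus\{o\},\sO)=H^2_o(\sO_Y)\neq0$, and $V$ is not affine.

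\emph{Step 1: the variety $U$.} A $1$-form $\lambda$ gives two functions $\lambda_i=\lambda(e_i)$ on $V$. Put $\Lambda=\Omega_S(E)$. Let $\alpha,\beta$ be a local basis of $\Lambda$, let $t$ be a local equation of $E$ and put $\delta=\alpha_1\beta_2-\alpha_2\beta_1$. The direct image of $\sO_V$ on $S$ is locally
\[
\sO_S[t^{-1},\alpha_1,\alpha_2,\beta_1,\beta_2,\delta^{-1}].
\]
Let $\sF\cong\Lambda^{\oplus2}$ be its subsheaf spanned by the $\alpha_i$ and $\beta_i$. For integers $r,b\geq1$, it also has the well-defined subsheaves
\begin{equation}\label{E:gens}
t^{-1}\sF^r\cong(\Sym^r\sF)(E),\qquad t^b\delta^{-1}\sO_S\cong(\det\Lambda)^{-1}(-bE).
\end{equation}
By Lemma~\ref{L:surface}\ref{S:ample}, the bundles $\sF$ and $\sO_S(-E)$ are ample on the fibers of $S\to Y$. As $Y$ is affine, they are ample. So we can fix $r$ and $b$ such that both sheaves in \eqref{E:gens} are globally generated. Let $\sA$ be the $\sO_S$-subalgebra generated by these two sheaves and $\sF$, and put $\tV=\Spec_S\sA$. The group $\GL_2$ acts on $\tV$, and $V$ is the part of $\tV$ over $S\smallsetminus E$.

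Choose finitely many global generators of the sheaves \eqref{E:gens}. Since $\sF^r=t\cdot t^{-1}\sF^r$, the sections of $\sF$ are integral over the $\sO_S$-algebra that they generate. So they define a finite morphism $\tV\to S\times\mathbb{A}^N$, and $\tV$ is proper over the affine scheme $Y\times\mathbb{A}^N$. It follows that $A=\Gamma(\tV,\sO)$ is finitely generated and that
\[
\rho\colon\tV\to U=\Spec A
\]
is proper. Over $Y\smallsetminus\{o\}$ the morphism $\rho$ is an isomorphism. Hence $V$ is the complement in $U$ of the fiber over $o$.

\emph{Step 2: the vector fields.} In a chart from Lemma~\ref{L:surface}\ref{S:charts}, the coordinates $(v_1,v_2)$ trivialize the tangent bundle away from $E$. Let $\xi_i$ be the vector field on the frame bundle that moves the base point in the direction $e_i$ and keeps the frame constant. It is unchanged by affine transformations of the coordinates. So $\xi_1$ and $\xi_2$ are holomorphic vector fields on the part of $V$ over a punctured neighborhood of $E$. They commute, and together with $\mathfrak{gl}_2$ they span a copy of $\fg$.

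In the chart, take the basis $\alpha=dt/t=-t\,dv_2$ and $\beta=dy/t=dv_1-y\,dv_2$ of $\Lambda$. Since $\xi_i$ kills the functions $dv_k(e_j)$, we find
\begin{equation}\label{E:xi}
\xi_it=t\alpha_i,\quad \xi_iy=t\beta_i,\quad \xi_i\alpha_j=\alpha_i\alpha_j,\quad \xi_i\beta_j=\beta_i\alpha_j,\quad \xi_i\delta=\alpha_i\delta.
\end{equation}
Let $\sJ\subseteq\sA$ be the ideal generated by $t$ and $\sF$. Then $\sJ^r\subseteq t\sA\subseteq\sJ$. By \eqref{E:xi}, $\xi_i$ sends holomorphic functions of $t$ and $y$ into $t\sF$. It sends $\sF$ into $\sF^2$, the sheaf $t^{-1}\sF^r$ into $t^{-1}\sF^{r+1}$, and $t^b\delta^{-1}$ to $(b-1)\alpha_it^b\delta^{-1}$. Thus, after analytification over $S$,
\[
\xi_i\sA\subseteq\sJ\quad\text{and}\quad\xi_i\sJ^n\subseteq\sJ^{n+1}.
\]
So $\xi_i$ induces a nilpotent derivation of the analytification of $\sA/\sJ^n$.

This derivation is algebraic. Indeed, $\sA/\sJ^n$ is a quasi-coherent sheaf on the projective scheme $nE$, and $\xi_i$ is a differential operator of order at most one on its analytification. Its restriction to a coherent subsheaf is a linear map out of a coherent sheaf of principal parts. By compactness this map lands in the analytification of a coherent subsheaf, and GAGA applies.

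\emph{Step 3: the formal action.} The finite sums $\exp(a_1\xi_1+a_2\xi_2)$ and the action of $\GL_2$ give compatible algebraic actions of $G$ on the schemes $\tV_n=\Spec_S\sA/\sJ^n$. Let $J_n=\Gamma(S,\sJ^n)\subseteq A$ and $I=J_1$, and put $Z=V(I)$. As a set, $\tV_1$ is the fiber of $\tV$ over $o$, so $U\smallsetminus Z=V$. By the theorem on formal functions for $\rho$ \cite[4.1.5, 4.1.7]{EGA}, the ideals $J_n$ define the $I$-adic topology and
\[
\hA=\varprojlim_n\Gamma(\tV_n,\sO).
\]
The image $A/J_n$ of $\hA$ in the rational $G$-module $\Gamma(\tV_n,\sO)$ is stable under $G(\CC)$, so it is a rational submodule. The ideal $I/J_n$ is stable as well. Hence $G$ acts compatibly on the rings $A/I^n$, and the completion of $\rho$ is equivariant.

\emph{Step 4: freeness.} An arc $u$ lifts uniquely to $\tilde u\colon\Spec\CC[[s]]\to\tV$, because $\rho$ is proper and is an isomorphism over $V$. The functions $t,y,\alpha_i,\beta_i$ of a suitable chart lie in the completed local ring of $\tV$ at $\tilde u(0)$. Along $\tilde u$, neither $t$ nor $\delta$ vanishes identically.

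Suppose that an element of $\fg\otimes\CC[[s]]$ gives the zero derivation of $A$ along $u$. The generic point of $\tilde u$ lies in $V$, so it also gives the zero derivation of the local ring of $\tV$ at $\tilde u(0)$, and hence of its completion. But apply $\xi_1$, $\xi_2$ and the four elementary matrices to the six functions $t,y,\alpha_i,\beta_i$. By \eqref{E:xi}, the resulting matrix is block triangular with determinant $\pm t^2\delta^3\neq0$. So the element is zero.

Finally, let $g\in G(\CC[[s]])$ fix $u$. By uniqueness of the lift, it fixes $\tilde u$. Write $g=h\exp(a_1\xi_1+a_2\xi_2)$ with $h\in\GL_2(\CC[[s]])$, and put $\alpha_a=a_1\alpha_1+a_2\alpha_2$ and $\beta_a=a_1\beta_1+a_2\beta_2$. The element $h$ does not move the base point. By \eqref{E:xi}, the exponential sends $(t,y)$ to
\[
\Bigl(\frac{t}{1-\alpha_a},\ y+\frac{t\beta_a}{1-\alpha_a}\Bigr).
\]
Hence $\alpha_a=\beta_a=0$ along $\tilde u$. Since $\delta\neq0$, we get $a_1=a_2=0$. Then $h$ fixes a frame, so $h=1$.
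\end{proof}

\section{Counterexamples}
We now show that Theorem~\ref{T:main} extends neither to non-invertible transformations nor to arbitrary sources.

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Apply Proposition~\ref{P:collapse} to the action of Theorem~\ref{T:action}. The pullback of $x\colon\Spec\CC\to X$ to the affine scheme $U$ is $V$. So $x$ is not affine. Let $\mathcal I\subseteq\sO_X$ be the ideal of $[Z/G]$.

For \ref{TI:lax}, note that the open immersion $V\to\Spec\Gamma(V,\sO_V)$ is not surjective. Choose a closed point outside its image. Its residue field is $\CC$, because $\Gamma(V,\sO_V)$ has countable dimension over $\CC$. So it is a homomorphism $\epsilon\colon\Gamma(V,\sO_V)\to\CC$. Its image in $U$ lies in $Z$, since $\Spec\Gamma(V,\sO_V)\to U$ is an isomorphism over $V$. Let $z$ be its image in $X$. For $M\in\QCoh(X)$, the $A$-linear map
\[
\Gamma(U,M|_U)\to\Gamma(V,M|_V)=\Gamma(V,\sO_V)\otimes_\CC x^*M\xrightarrow{\ \epsilon\otimes1\ }x^*M
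\]
induces a map $z^*M\to x^*M$, which is natural and monoidal in $M$. For $M=\sO_X/\mathcal I$ it is the map $\CC\to0$.

For \ref{TI:val}, let $\mathbf C$ be the category of linear maps between complex vector spaces, with the termwise tensor product. Part \ref{TI:lax} gives a cocontinuous tensor functor $\QCoh(X)\to\mathbf C$. The category $\mathbf C$ is the category of $\CC$-linear presheaves on its full subcategory with the two objects $\mathbf1=(\CC\xrightarrow{1}\CC)$ and $L=(0\to\CC)$. The morphisms of this subcategory are spanned by the identities and the inclusion $L\to\mathbf1$, and $L\otimes L=L$.

The maximal ideal $\fm\subset B$ is flat and idempotent, so $\fm\otimes_B\fm\cong\fm$. Sending $L\to\mathbf1$ to $\fm\to B$ is therefore symmetric monoidal, and it extends by colimits to a cocontinuous tensor functor $\mathbf C\to\Mod(B)$. The composite $F\colon\QCoh(X)\to\Mod(B)$ sends $\sO_X\to\sO_X/\mathcal I$ to $B\to B/\fm$. So $F(\mathcal I)$ surjects onto $\fm$, which is not finitely generated.
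\end{proof}

In our last example the functors are pullbacks and the transformation is invertible.

\begin{theorem}\label{T:DM}
There are a quasi-separated Deligne--Mumford stack $X$ of finite type over $\mathbb F_2$, an affine scheme $T$ and a morphism $f\colon T\to X$, such that some tensor automorphism of $f^*$ is not induced by an automorphism of $f$.
\end{theorem}
\begin{proof}
Let $k=\mathbb F_2$ and $A=k[\ell_1,\ell_2]/(\ell_1\ell_2\ell_3)$, where $\ell_3=\ell_1+\ell_2$. Put $\fm=(\ell_1,\ell_2)$, and let $L_i=V(\ell_i)\smallsetminus\{\fm\}$, which is open in $\Spec A$. Let $H=\{1,h_1,h_2,h_3\}$ be the Klein four-group. The unit section and the sets $\{h_i\}\times L_i$ form an open subgroup of $H\times\Spec A$. Let $\mathcal G$ be the quotient, an \'etale group scheme over $A$, and put $X=B\mathcal G$. Then $\QCoh(X)$ consists of the $A[H]$-modules on which each $h_i$ acts trivially over $L_i$.

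Put $Q=\Hom_k(A,k)$, and choose $\theta\in Q$ with $\theta(\fm^2)=0$ and $\theta(\ell_1)=1$. Let $T=\Spec(A\oplus Q)$, where $Q^2=0$, and let $f$ be the composite $T\to\Spec A\to X$. Define a natural $(A\oplus Q)$-linear automorphism $\gamma$ of $f^*M=M\oplus(M\otimes_AQ)$ by
\[
\gamma(m)=m+(h_1-1)m\otimes\theta,\qquad m\in M.
\]

We check that $\gamma$ is monoidal. It is the identity on the unit. For $m\in M$ and $m'\in M'$, the difference between $\gamma(m\otimes m')$ and $\gamma(m)\otimes\gamma(m')$ is $n\otimes\theta$, where $n=(h_1-1)m\otimes(h_1-1)m'$. We may assume that $M$ and $M'$ are coherent. For a finite $A$-module $N$ we have $N\otimes_AQ=\Hom_k(\Hom_A(N,A),k)$. So it suffices to prove that $\lambda(n)\in\fm^2$ for every $A$-linear $\lambda\colon M\otimes M'\to A$. Write
\[
n=(h_1-1)m\otimes(h_2-1)m'+(h_1-1)m\otimes h_2(h_3-1)m'.
\]
The first term vanishes on $L_1\cup L_2$ and the second on $L_1\cup L_3$. Hence $\lambda(n)\in(\ell_1\ell_2,\ell_1\ell_3)\subseteq\fm^2$, as required.

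Now take $M=A^2$ with $h_i(a,b)=(a+\ell_ib,b)$, which is an object of $\QCoh(X)$. Then $\gamma$ moves $(0,1)$ by $(1,0)\otimes\ell_1\theta\neq0$. So $\gamma$ is non-trivial, although it is trivial modulo $Q$. It is therefore not pulled back from $\Spec A$. But every automorphism of $f$ is, because $\mathcal G(A\oplus Q)=\mathcal G(A)$.
\end{proof}

\end{document}
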